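\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\M}{{\mathbb M}^n}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\hd}{\dot{H}^1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A direct proof of the concentration comparison]{Concentration comparison and P\'olya-Szeg\H{o} inequality \\ on model manifolds: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Muratori and Volzone proved that a model manifold supports the \emph{P\'olya-Szeg\H{o} inequality} if and only if the filtration equation $\partial_t u=\Delta\phi(u)$ obeys the \emph{mass concentration comparison}, whatever the continuous, nondecreasing, and nonconstant function $\phi$. They symmetrize elliptic problems on balls and then pass to the limit in the time step, in the nonlinearity, and in the domain. We give a short proof of the same theorem that works on the weak solutions themselves and needs none of these steps. A truncation argument shows that the concentration of every solution is nonincreasing in time. This monotonicity replaces the missing regularity of $\partial_t u$, and it also disposes of the flat zones of $u$ and of $\phi$. The radial monotonicity of the symmetrized solution is then a consequence of the comparison, and the converse implication follows from the energy inequality.
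\end{abstract}

\maketitle

\section{Introduction}

Let $\M$ be a complete, noncompact model manifold of dimension $n\ge2$, with pole $o$ and volume measure $V$. We consider nonnegative solutions of the Cauchy problem for the \emph{filtration equation}
\begin{equation}\label{filt}
\begin{cases}
\partial_t u=\Delta\phi(u) & \text{in } \M\times(0,+\infty)\,,\\
u=u_0 & \text{on } \M\times\{0\}\,,
\end{cases}
\end{equation}
under the sole assumption that
\begin{equation}\label{cond-phi}
\phi:[0,+\infty)\to[0,+\infty) \text{ is continuous and nondecreasing,}\qquad \phi(0)=0\,,\qquad \phi\not\equiv0\,.
\end{equation}
Thus $\phi$ may be bounded, may have infinite slope, and may be constant on intervals, as in the Stefan problem. Let $\overline u$ solve the same problem with $u_0$ replaced by its \emph{Schwarz rearrangement} $u_0^\star$. The \emph{mass concentration comparison} is the estimate
\begin{equation}\label{conc}
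\int_{B_r}u^\star(x,t)\,dV(x)\le\int_{B_r}\overline u(x,t)\,dV(x)\qquad\forall r,t>0\,,
\end{equation}
where $B_r$ is the geodesic ball of radius $r$ about $o$. Its stationary counterpart is the \emph{P\'olya-Szeg\H{o} inequality}
\begin{equation}\label{PS}
\int_{\M}|\nabla f^\star|^2\,dV\le\int_{\M}|\nabla f|^2\,dV\,,
\end{equation}
which is true in the Euclidean and hyperbolic spaces but false on many other models \cite[Theorem 3.9]{MV}.

\subsection{Highlights of the result and of the proof}
The purpose of this paper is to give a simple proof of the following theorem, whose precise form is Theorem \ref{main} below.

\begin{theorem}[Muratori and Volzone {\cite[Theorem 3.1]{MV}}]\label{main-intro}
Let $\phi$ satisfy \eqref{cond-phi}. Then \eqref{conc} holds for all initial data if and only if $\M$ supports \eqref{PS}.
\end{theorem}

Formally, \eqref{PS} makes the concentration $U(r,t)=\int_{B_r}u^\star\,dV$ a subsolution of the one-dimensional equation solved by $\int_{B_r}\overline u\,dV$. There are two obstacles to a rigorous argument. The derivative $\partial_tu$ is only a distribution, so it cannot be integrated over level sets of $u$. Moreover, \eqref{PS} carries no information at those radii where $\phi(u^\star)$ is flat.

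Both obstacles disappear once we know that \emph{$U$ is nonincreasing in time}. Indeed, an almost-everywhere upper bound on the derivative of a nonincreasing function can always be integrated, and at a flat radius the inequality to be proved is just $\partial_tU\le0$. We obtain this monotonicity, on every model, from the fact that truncation does not increase the Dirichlet energy (Lemma \ref{contraction}). After that, one test function gives the subsolution property (Lemma \ref{subsol}), and a one-dimensional argument gives \eqref{conc}.

No result of \cite{MV} is used. We take for granted only textbook facts on Sobolev functions and rearrangements, listed in Section \ref{prelim}. The statement presupposes that \eqref{filt} has a solution; for completeness we prove this too, in the Appendix, from Brezis' theorem on gradient flows in Hilbert spaces. The proof of the equivalence does not depend on how solutions are constructed.

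\subsection{A brief account of earlier approaches}
After Talenti's elliptic comparison theorem \cite{Tal}, parabolic symmetrization developed along two lines. The first derives a differential inequality for $U$ and applies a comparison principle. It was opened by Bandle \cite{Ban} for classical solutions of linear equations, and extended by Mossino and Rakotoson \cite{MR} to weak solutions whose time derivative is a function. It was then applied to Stefan, obstacle, and other nonlinear problems in bounded Euclidean domains, see \cite{GM,DM,Diaz} and also \cite{AB}. The second line, due to V\'azquez \cite{Vaz82,Vaz05}, avoids the time derivative by means of implicit time discretization; see \cite{ALT,RV} for related results.

The proof in \cite{MV}, which is the only proof of Theorem \ref{main-intro} known to us, follows the second line. It establishes an elliptic comparison on balls, through an analysis of distribution functions and a Hopf-type lemma. It then applies the Crandall-Liggett theorem, removes a regularization of $\phi$, and lets the balls exhaust $\M$. It also needs separate proofs that the flow preserves radial monotonicity and, for the converse, that $\nabla\phi(u)$ is right continuous in time with values in $L^2$.

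We return to the first line, and our overall scheme is that of \cite{Ban,MR}. Several other ideas are borrowed. Applying \eqref{PS} to functions of the solution, in place of isoperimetry and the coarea formula, goes back to Lions \cite{Lio} and is also done in \cite{MV}. Testing a backward time difference with a function of the solution at the later time is a device of Alt and Luckhaus \cite{AL}. The hypotheses of Lemma \ref{contraction} are modeled on the uniqueness lemma of Brezis and Crandall \cite{BC}. Its conclusion is the classical $L^1$ contraction, which for weak solutions is usually proved by doubling variables \cite{Otto,Car}; we use instead a Moreau-Yosida regularization, in the spirit of \cite[Chapter IV]{Bre73}. Finally, deducing \eqref{PS} from the short-time behavior of a flow is the method of \cite[Lemma 7.17]{LL}, and our choice of initial datum in that step is the one in \cite{MV}. What we believe to be new is the truncation proof of Lemma \ref{contraction}, together with the use of time monotonicity to run Bandle's scheme on arbitrary weak energy solutions.

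\subsection{Organization of the paper}
Section \ref{prelim} collects definitions and standard tools, and Section \ref{statement} contains the precise statements. In Section \ref{sec-contr} we prove the contraction lemma and the monotonicity of the concentration. The two implications are proved in Section \ref{proofs}. Appendix \ref{app} deals with existence.

\section{Preliminary geometric and functional tools}\label{prelim}

\subsection{Model manifolds}
In polar coordinates about $o$, the metric of $\M$ is $dr^2+\psi(r)^2\,\mathsf g_{\mathbb S^{n-1}}$, with $\psi$ smooth and positive on $(0,+\infty)$. Rotations about $o$ are isometries, and the total volume may be finite or infinite. We write $P(r):=|\mathbb S^{n-1}|\,\psi(r)^{n-1}$ for the area of $\partial B_r$. A \emph{radial} function $f$ is identified with a function of $r$, so that $\int f\,dV=\int_0^{+\infty}fP\,dr$ and $|\nabla f|=|f'|$.

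\subsection{Sobolev spaces}
Let $\Omega$ be either $\M$ or a ball $B_R$. Balls are needed only for the Appendix, and $\Omega=\M$ unless otherwise stated. Integrals in $dV$ with no indicated domain are over $\Omega$. We set
\[
\E(f,g):=\int\langle\nabla f,\nabla g\rangle\,dV\,,\qquad \E(f):=\E(f,f)\,.
\]
The Hilbert space $\hd(\M)$ is the closure of $C_c^\infty(\M)$ in $\{f\in H^1_{\rm loc}(\M):\E(f)<+\infty\}$ for the squared norm $\|f\|_{L^2(B_1)}^2+\E(f)$, and $\hd(B_R):=H^1_0(B_R)$. By the Poincar\'e inequality on balls, this norm controls all local $L^2$ norms, and there is a constant $c$ such that
\begin{equation}\label{poin}
\|f\|_{L^2(B_1)}\le c\,\big(m+\E(f)^{1/2}\big)\qquad\text{whenever $|f|\le m$ on at least half of $B_1$\,.}
\end{equation}
We use the following standard properties.
\begin{enumerate}[(S1)]
\item If $f_j\in\hd(\Omega)$, $\E(f_j)\le C$, and $f_j$ converges a.e.\ to a finite function $f$, then $f\in\hd(\Omega)$, $f_j\to f$ weakly, and $\E(f)\le C$.
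\item Let $f\in\hd(\Omega)$. If $G$ is Lipschitz and $G(0)=0$, then $G(f)\in\hd(\Omega)$ and $\nabla G(f)=G'(f)\nabla f$. If $0\le g\in H^1_{\rm loc}(\Omega)$ and $\E(g)<+\infty$, then $(f-g)^+\in\hd(\Omega)$.
\item If $V(\M)<+\infty$, then $1\in\hd(\M)$.
\end{enumerate}
Here (S1) follows from \eqref{poin} and weak compactness. The other two follow from (S1), upon approximating $f$ by test functions and $1$ by $(j-r)^+\wedge1$.

\subsection{Schwarz rearrangements and the P\'olya-Szeg\H{o} inequality}
Let $\mathcal L_0(\M)$ be the class of measurable $f:\M\to\R$ such that $V(\{|f|>k\})<+\infty$ for all $k>0$. The Schwarz rearrangement of $f\in\mathcal L_0(\M)$ is the radially nonincreasing function $f^\star\ge0$ such that, for every $k>0$, the set $\{f^\star>k\}$ is the centered ball (possibly empty or the whole of $\M$) with the same volume as $\{|f|>k\}$. It is finite away from $o$. For $f,g\in L^1(\M)$, the notation $f\prec g$ means that $\int_{B_r}f^\star\,dV\le\int_{B_r}g^\star\,dV$ for all $r>0$.

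For nonnegative $f,g\in\mathcal L_0(\M)$ we have the following classical facts, see \emph{e.g.}\ \cite[Chapter 2]{BS}.
\begin{enumerate}[(R1)]
\item If $F$ is continuous and nondecreasing with $F(0)=0$, then $F(f)^\star=F(f^\star)$ a.e.\ and $\int F(f)\,dV=\int F(f^\star)\,dV$.
\item The Hardy-Littlewood inequality $\int fg\,dV\le\int f^\star g^\star\,dV$ holds.
\item If $f,g\in L^1(\M)$, then $f\prec g$ if and only if $\int(f-k)^+\,dV\le\int(g-k)^+\,dV$ for all $k\ge0$.
\end{enumerate}

\begin{definition}\label{def-PS}
The manifold $\M$ supports the P\'olya-Szeg\H{o} inequality if $f^\star\in\hd(\M)$ and $\E(f^\star)\le\E(f)$ for all $f\in\hd(\M)\cap\mathcal L_0(\M)$.
\end{definition}

\subsection{Weak energy solutions}
We set
\[
\Phi(s):=\int_0^s\phi(k)\,dk=\int_0^{+\infty}(s-k)^+\,d\phi(k)\,.
\]
The second expression and (R3) show that, for nonnegative $f,g\in L^1(\M)$,
\begin{equation}\label{Phi-mon}
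f\prec g\qquad\Longrightarrow\qquad\int\Phi(f)\,dV\le\int\Phi(g)\,dV\,.
\end{equation}
We call $u_0$ \emph{admissible} if $u_0\ge0$ and $u_0,\Phi(u_0)\in L^1(\M)$; in this case $u_0^\star$ is admissible too. Throughout, we write $u(t):=u(\cdot,t)$ and
\[
v:=\phi(u)\,,\qquad v^\star=\phi(u^\star)\,,\qquad\overline v:=\phi(\overline u)\,.
\]
The notion of solution is that of \cite{MV}.

\begin{definition}\label{def-sol}
A weak energy solution of \eqref{filt} is a function $u\ge0$ such that $u\in L^1(\M\times(0,T))$ and $v\in L^2\big((0,T);\hd(\M)\big)$ for all $T>0$, and
\[
\int_0^{+\infty}\!\!\int u\,\partial_t\xi\,dVdt=\int_0^{+\infty}\E(v(t),\xi(t))\,dt-\int u_0\,\xi(0)\,dV\qquad\forall\xi\in C^1_c(\M\times[0,+\infty))\,.
\]
\end{definition}

This identity is equivalent to the validity, for $s=0$ and almost every $t>0$, of
\begin{equation}\label{weak}
\int(u(t)-u(s))\,\zeta\,dV=-\int_s^t\E(v(\tau),\zeta)\,d\tau\qquad\forall\zeta\in\hd(\M)\cap L^\infty(\M)\,,
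\end{equation}
where $u(0):=u_0$. Indeed, test functions $\xi$ with separated variables give \eqref{weak} for $\zeta\in C_c^\infty(\M)$, at each Lebesgue point of $t\mapsto u(t)\in L^1(\M)$. By smooth truncation and (S1), a general $\zeta$ is the weak and a.e.\ limit of a uniformly bounded sequence in $C_c^\infty(\M)$. Conversely, for smooth $\xi$ one takes $\zeta=\partial_t\xi(t)$ and integrates in $t$.

\begin{proposition}[Well-posedness and decay of the concentration]\label{wp}
For every admissible $u_0$, problem \eqref{filt} has a weak energy solution $u\in C\big([0,+\infty);L^1(\M)\big)$. Moreover:
\begin{enumerate}[(i)]
\item every weak energy solution with datum $u_0$ coincides with $u$ almost everywhere;
\item if $u_0$ is radial, so is $u(t)$ for all $t>0$;
\item $u(t)\prec u(s)$ whenever $0\le s\le t$.
\end{enumerate}
\end{proposition}

Properties (i)--(iii) are proved in Section \ref{sec-contr}, and existence in Appendix \ref{app}. We always work with the continuous version of $u$, for which \eqref{weak} holds for \emph{all} $0\le s\le t$.

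\section{The concentration theorem and its variants}\label{statement}

\begin{theorem}[The concentration comparison]\label{main}
Let $\M$ be a complete, noncompact model manifold and let $\phi$ satisfy \eqref{cond-phi}. Given an admissible $u_0$, let $u$ and $\overline u$ denote the weak energy solutions of \eqref{filt} with data $u_0$ and $u_0^\star$. The following are equivalent:
\begin{enumerate}[(a)]
\item $\M$ supports the P\'olya-Szeg\H{o} inequality;
\item for every admissible $u_0$ and every $t>0$, we have $u^\star(t)\prec\overline u(t)$;
\item for every admissible $u_0$, inequality \eqref{conc} holds and $\overline u(t)$ is radially nonincreasing for every $t>0$.
\end{enumerate}
\end{theorem}

The relation in (b) involves the rearrangement of $\overline u(t)$, while \eqref{conc} involves $\overline u(t)$ itself, so the statement covers both readings of the comparison. Since (c) $\Rightarrow$ (b) is trivial, we have to prove (a) $\Rightarrow$ (c) and (b) $\Rightarrow$ (a). The same proof gives the radial version \cite[Theorem 3.6]{MV}.

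\begin{theorem}[The radial concentration comparison]\label{main-rad}
Theorem \ref{main} remains true if the functions $f$ in Definition \ref{def-PS} and the data $u_0$ are both required to be radial.
\end{theorem}

\begin{remark}[Closed models]\rm
For a compact model without boundary, such as the sphere, $r$ ranges over a bounded interval $(0,R_0)$ and $\hd(\M)=H^1(\M)$. The proofs below apply as in the case of finite volume, with radii tending to $R_0$ instead of $+\infty$ and with any fixed ball in place of $B_1$. In the Appendix one also uses that functions vanishing near the antipode of $o$ are dense in $H^1(\M)$, because $n\ge2$.
\end{remark}

\section{A contraction lemma and the decay of the concentration}\label{sec-contr}

The next lemma will be applied to the difference of two solutions, and to the difference of a solution and a constant.

\begin{lemma}\label{contraction}
Let $\Omega$ be $\M$ or a ball $B_R$, let $T>0$, and let $w_0\in L^1_{\rm loc}(\Omega)$ with $w_0^+\in L^1(\Omega)$. Let $w,z$ be functions on $\Omega\times(0,T)$ with $\nabla z\in L^2(\Omega\times(0,T))$, such that
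\[
z(t)\in H^1_{\rm loc}(\Omega)\,,\qquad z(t)^+\in\hd(\Omega)\,,\qquad w(t)\,z(t)\ge0\qquad\text{for a.e. }t\,.
\]
Suppose that, for all $t$ in a set $\mathcal T\subset(0,T)$ of full measure, $w(t)-w_0\in L^1(\Omega)$ and
\begin{equation}\label{wz}
\int(w(t)-w_0)\,\zeta\,dV=-\int_0^t\E(z(\tau),\zeta)\,d\tau\qquad\forall\zeta\in\hd(\Omega)\cap L^\infty(\Omega)\,.
\end{equation}
Then $\int w(t)^+\,dV\le\int w_0^+\,dV$ for all $t\in\mathcal T$.
\end{lemma}

\begin{proof}
Let $\mathcal K:=\{\zeta\in\hd(\Omega):0\le\zeta\le1\}$ and fix $\lambda>0$. For $t\in[0,T]$ and $\zeta\in\mathcal K$, set
\[
Q_t(\zeta):=\int w_0\,\zeta\,dV-\int_0^t\E(z(\tau),\zeta)\,d\tau-\frac\lambda2\,\E(\zeta)\in[-\infty,+\infty)\,,\qquad J(t):=\sup_{\zeta\in\mathcal K}Q_t(\zeta)\,.
\]
By \eqref{wz}, we have $Q_t(\zeta)=\int w(t)\,\zeta\,dV-\frac\lambda2\E(\zeta)$ if $t\in\mathcal T$. Since $Q_t(0)=0$ and
\[
Q_t(\zeta)\le\int w_0^+\,dV+\E(\zeta)^{1/2}\int_0^T\E(z)^{1/2}\,d\tau-\frac\lambda2\,\E(\zeta)\,,
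\]
the supremum is finite and may be restricted to $\E(\zeta)\le C^2$, with $C$ independent of $t$. Hence $|J(t)-J(s)|\le C\int_s^t\E(z)^{1/2}\,d\tau$ for $s<t$, so that $J$ is absolutely continuous.

Let $t\in\mathcal T$ be a Lebesgue point of $\tau\mapsto\nabla z(\tau)\in L^2(\Omega)$ at which the hypotheses on $z(t)$ hold. Given a small $h>0$ and $\zeta\in\mathcal K$ with $\E(\zeta)\le C^2$, consider the competitor
\[
\tilde\zeta:=\left(\zeta+\tfrac h\lambda\,z(t)\right)^+\wedge1\,.
\]
It belongs to $\mathcal K$, by (S2) with $f=\zeta+\frac h\lambda z(t)^+$ and $g=\frac h\lambda z(t)^-$. Where $w(t)>0$ we have $z(t)\ge0$, so $\tilde\zeta\ge\zeta$; where $w(t)<0$ we have $z(t)\le0$, so $\tilde\zeta\le\zeta$. As truncation does not increase $\E$, we obtain
\[
\int w(t)\,\tilde\zeta\,dV\ge\int w(t)\,\zeta\,dV\qquad\text{and}\qquad\frac\lambda2\,\E(\tilde\zeta)\le\frac\lambda2\,\E(\zeta)+h\,\E(z(t),\zeta)+\frac{h^2}{2\lambda}\,\E(z(t))\,.
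\]
Therefore, as $h\to0^+$ and uniformly in $\zeta$,
\[
Q_{t+h}(\zeta)=Q_t(\zeta)-h\,\E(z(t),\zeta)+o(h)\le Q_t(\tilde\zeta)+o(h)\le J(t)+o(h)\,.
\]
It follows that $J'\le0$ almost everywhere, whence $J(t)\le J(0)\le\int w_0^+\,dV$ for all $t$. Letting $\lambda\to0^+$, we find $\int w(t)\,\zeta\,dV\le\int w_0^+\,dV$ for all $t\in\mathcal T$ and $\zeta\in\mathcal K$. The supremum of the left-hand side over $\mathcal K$ is $\int w(t)^+\,dV$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{wp}(i)--(iii)]
If $u_1,u_2$ are weak energy solutions with the same datum, Lemma \ref{contraction} with $w=u_1-u_2$ and $z=\phi(u_1)-\phi(u_2)$ gives $u_1\le u_2$ a.e., and (i) follows by symmetry. Since rotations about $o$ map solutions to solutions, (i) implies (ii). For $k\ge0$, the lemma with $w=u(s+\cdot)-k$ and $z=v(s+\cdot)-\phi(k)$ gives
\[
\int(u(t)-k)^+\,dV\le\int(u(s)-k)^+\,dV\qquad\forall t\ge s\,,
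\]
which is (iii) by (R3).
\end{proof}

\section{Proofs of the main statements}\label{proofs}

With each Borel set $S$ whose closure is a compact subset of $(0,+\infty)$, we associate the radial function
\[
\zeta_S(r):=\int_{S\cap(r,+\infty)}\frac{d\rho}{P(\rho)}\,,
\]
which is Lipschitz, nonincreasing, and compactly supported in $\M$. For $f\in L^1(\M)$ and radial $g\in\hd(\M)$, we have
\begin{equation}\label{zeta}
\int f\,\zeta_S\,dV=\int_S\left(\int_{B_r}f\,dV\right)\frac{dr}{P(r)}\qquad\text{and}\qquad\E(g,\zeta_S)=-\int_Sg'\,dr\,.
\end{equation}
Here and below, such a $g$ is identified with its locally absolutely continuous version on $(0,+\infty)$. By the first identity and Proposition \ref{wp}(iii), every solution satisfies
\begin{equation}\label{mono}
\int(u^\star(t)-u^\star(s))\,\zeta_S\,dV\le0\qquad\text{for }0\le s\le t\,.
\end{equation}
The P\'olya-Szeg\H{o} inequality is used only once, to sharpen \eqref{mono} as follows.

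\begin{lemma}\label{subsol}
Suppose that $\M$ supports the P\'olya-Szeg\H{o} inequality, and let $u$ be the solution with an admissible datum. Let $t>0$ be a Lebesgue point of $\tau\mapsto v(\tau)\in\hd(\M)$. Then $v^\star(t)\in\hd(\M)$ and, for every $S$ as above,
\[
\limsup_{h\to0^+}\frac1h\int(u^\star(t)-u^\star(t-h))\,\zeta_S\,dV\le\int_S\partial_rv^\star(r,t)\,dr\,.
\]
\end{lemma}

\begin{proof}
Since $u(t)\in L^1(\M)$, we have $v(t)\in\mathcal L_0(\M)$, so that $g:=v^\star(t)\in\hd(\M)$ by assumption. For $N\ge1$, we discard the radii at which $g$ is nearly flat by setting
\[
S_N:=\{r\in S:\ P(r)\,|g'(r)|\ge1/N\}\,,\qquad\zeta:=\zeta_{S_N}\,.
\]
Then $0\le\zeta(r)-\zeta(\rho)\le N\,(g(r)-g(\rho))$ for $0<r<\rho$. Hence $\zeta=G(g)$ for a bounded, nondecreasing, Lipschitz function $G$ on the range of $g$, which we extend by constants outside this interval. As $\zeta$ vanishes for large $r$, we have $G(0)=0$.

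By (S2) we may test \eqref{weak} with $\eta:=G(v(t))$. By (R1), we have $\eta^\star=\zeta$ and $\int u(t)\,\eta\,dV=\int u^\star(t)\,\zeta\,dV$, while (R2) gives $\int u(t-h)\,\eta\,dV\le\int u^\star(t-h)\,\zeta\,dV$. Using first \eqref{mono} for the set $S\setminus S_N$, we thus get
\begin{equation}\label{chain}
\begin{aligned}
\int(u^\star(t)-u^\star(t-h))\,\zeta_S\,dV&\le\int(u^\star(t)-u^\star(t-h))\,\zeta\,dV\\
&\le\int(u(t)-u(t-h))\,\eta\,dV=-h\,\E(v(t),\eta)+o(h)\,.
\end{aligned}
\end{equation}
Let $K(\sigma):=\int_0^\sigma\sqrt{G'(k)}\,dk$. The P\'olya-Szeg\H{o} inequality for $K(v(t))$, whose rearrangement is $K(g)$, yields
\[
\E(v(t),\eta)=\E\big(K(v(t))\big)\ge\E\big(K(g)\big)=\E(g,\zeta)=-\int_{S_N}g'\,dr\,.
\]
We divide \eqref{chain} by $h$, let $h\to0^+$, and then let $N\to\infty$. The claim follows because $S_N$ increases to $S\cap\{g'\ne0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}: (a) $\Rightarrow$ (c)]
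By Proposition \ref{wp}(ii), $\overline u$ is radial. Let
\[
W(r,t):=\int_{B_r}(u^\star(t)-\overline u(t))\,dV\,.
\]
Fix $\varepsilon>0$, and choose $\delta>0$ such that $\int_{B_\delta}u_0^\star\,dV<\varepsilon$. Since $u(t)\prec u_0$ and $\overline u\ge0$, for all $t\ge0$ we have
\begin{equation}\label{apriori}
W(r,t)<\varepsilon\quad\text{if }r\le\delta\,,\qquad v^\star(r,t)\le\phi\!\left(\frac{\|u_0\|_{L^1}}{V(B_r)}\right)=:m(r)\quad\text{if }r>0\,.
\end{equation}
Given $R>\delta$, we set
\[
L(t):=\int_\delta^R(W(r,t)-\varepsilon)^+\,\frac{dr}{P(r)}\,,\qquad S_t:=\{r\in(\delta,R):\ W(r,t)>\varepsilon\}\,,
\]
and note that $L(0)=0$.

\smallskip
\noindent\emph{Step 1: the derivative of $L$.} For $0\le s<t$, formulas \eqref{zeta} and \eqref{weak} give
\begin{equation}\label{incr}
L(t)-L(s)\le\int_{S_t}\frac{W(r,t)-W(r,s)}{P(r)}\,dr=\int(u^\star(t)-u^\star(s))\,\zeta_{S_t}\,dV+\int_s^t\E(\overline v(\tau),\zeta_{S_t})\,d\tau\,.
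\end{equation}
The first term on the right is nonpositive by \eqref{mono}, and $\E(\zeta_{S_t})\le\int_\delta^R P^{-1}dr=:C^2$. Hence $t\mapsto L(t)-C\int_0^t\E(\overline v)^{1/2}\,d\tau$ is nonincreasing. By Lebesgue's theorem on monotone functions, $L$ is differentiable almost everywhere and
\begin{equation}\label{ftc}
L(T)\le\int_0^TL'(t)\,dt\qquad\forall T>0\,.
\end{equation}
Taking $s=t-h$ in \eqref{incr}, dividing by $h$, and using Lemma \ref{subsol}, we obtain for almost every $t$
\begin{equation}\label{Lprime}
L'(t)\le\int_{S_t}z'(r)\,dr\,,\qquad\text{where } z:=v^\star(t)-\overline v(t)\in\hd(\M)\,.
\end{equation}

\smallskip
\noindent\emph{Step 2: the sign of $z$ at the endpoints.} Fix such a $t$. Since $\partial_rW=P\,(u^\star-\overline u)$ and $\phi$ is nondecreasing, $W(\cdot,t)$ is strictly increasing near any point where the continuous function $z$ is positive, and strictly decreasing near any point where $z$ is negative.

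Let $(a,b)$ be a connected component of the open set $S_t$. By \eqref{apriori} we have $W(a,t)=\varepsilon$, while $W(\cdot,t)>\varepsilon$ in $(a,b)$; thus $z(a)\ge0$. In the same way, $z(b)\le0$ if $W(b,t)=\varepsilon$. The only other possibility is that $b=R$ and $W(R,t)>\varepsilon$, in which case $z(b)\le m(R)$ by \eqref{apriori}. The integral in \eqref{Lprime} is the sum of $z(b)-z(a)$ over all components. Therefore $L'(t)\le0$ if $W(R,t)\le\varepsilon$, and $L'(t)\le m(R)$ otherwise. By \eqref{ftc},
\begin{equation}\label{final}
\int_\delta^R(W(r,T)-\varepsilon)^+\,\frac{dr}{P(r)}\le m(R)\,\big|\{t\in(0,T):\ W(R,t)>\varepsilon\}\big|\,.
\end{equation}

\smallskip
\noindent\emph{Step 3: conclusion.} The right-hand side of \eqref{final} tends to $0$ as $R\to+\infty$. If $V(\M)=+\infty$, this is because $m(R)\to0$. If $V(\M)<+\infty$, then $m(R)\le m(\delta)$, and by (S3) we may take $\zeta=1$ in \eqref{weak}. Both solutions thus conserve mass, so $W(R,t)\to0$ for every $t$, and the second factor tends to $0$ by dominated convergence. In either case \eqref{final} and \eqref{apriori} give $W(r,T)\le\varepsilon$ for all $r,T>0$. Since $\varepsilon$ is arbitrary, \eqref{conc} is proved.

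Finally, we apply \eqref{conc} to the datum $u_0^\star$, for which the two solutions coincide. Together with (R2), this gives $\int_{B_r}\overline u^{\,\star}(t)\,dV=\int_{B_r}\overline u(t)\,dV$ for all $r>0$. Both functions being radial, $\overline u(t)=\overline u^{\,\star}(t)$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}: (b) $\Rightarrow$ (a)]
Fix $\kappa>0$ with $\phi(\kappa)>0$. Suppose first that $f\in\hd(\M)$ satisfies $0\le f\le\phi(\kappa)$ and vanishes outside a set of finite volume. The datum
\[
u_0(x):=\min\{s\ge0:\ \phi(s)=f(x)\}
\]
is bounded by $\kappa$ and vanishes where $f$ does, so it is admissible. We have $\phi(u_0)=f$, hence $\phi(u_0^\star)=f^\star$ by (R1). By Proposition \ref{wp}(iii) and (R3), both $u$ and $\overline u$ are bounded by $\kappa$. By the same proposition and \eqref{Phi-mon}, the functions
\[
D(t):=\int\big[\Phi(u_0)-\Phi(u(t))\big]\,dV\qquad\text{and}\qquad\overline D(t):=\int\big[\Phi(u_0^\star)-\Phi(\overline u(t))\big]\,dV
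\]
are nondecreasing. For almost every $t$, the convexity of $\Phi$ and \eqref{weak} with $\zeta=v(t)$ give
\[
D(t)-D(t-h)\ge\int(u(t-h)-u(t))\,v(t)\,dV=h\,\E(v(t))+o(h)\,.
\]
Thus $D'\ge\E(v)$ almost everywhere, and likewise for $\overline D$. By monotonicity we obtain the energy inequalities
\begin{equation}\label{energy}
\int_0^t\E(v)\,d\tau\le D(t)\,,\qquad\int_0^t\E(\overline v)\,d\tau\le\overline D(t)\qquad\forall t>0\,.
\end{equation}
Convexity again, \eqref{weak} with $\zeta=f$, the Cauchy-Schwarz inequality, and \eqref{energy} yield
\[
D(t)\le\int(u_0-u(t))\,f\,dV=\int_0^t\E(v(\tau),f)\,d\tau\le\big(t\,\E(f)\,D(t)\big)^{1/2}\,,
\]
that is, $D(t)\le t\,\E(f)$. On the other hand, assumption (b), \eqref{Phi-mon}, and (R1) give $\overline D\le D$. Consequently,
\[
\frac1t\int_0^t\E(\overline v)\,d\tau\le\E(f)\qquad\forall t>0\,.
\]
We can therefore choose $t_j\to0^+$ such that $\overline v(t_j)\in\hd(\M)$ and $\E(\overline v(t_j))\le\E(f)$. Since $\overline u(t_j)\to u_0^\star$ in $L^1(\M)$, a subsequence of $\overline v(t_j)$ converges to $f^\star$ almost everywhere. By (S1), $f^\star\in\hd(\M)$ and $\E(f^\star)\le\E(f)$.

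Now let $f\in\hd(\M)\cap\mathcal L_0(\M)$ be arbitrary, and set $f_j:=(|f|-1/j)^+\wedge j$. The case just treated applies to $\phi(\kappa)f_j/j$, so by homogeneity $f_j^\star\in\hd(\M)$ and $\E(f_j^\star)\le\E(f_j)\le\E(f)$. Since $f_j^\star=(f^\star-1/j)^+\wedge j\to f^\star$ almost everywhere, we conclude by (S1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-rad}]
If $u_0$ is radial, then so is $K(v(t))$ in the proof of Lemma \ref{subsol}, as is $v(t)$; these are the only functions to which (a) was applied. If $f$ is radial, then so are all the data to which (b) was applied.
\end{proof}

\appendix

\section{Existence of weak energy solutions}\label{app}

We prove the first assertion of Proposition \ref{wp}. As in \cite{MV}, we solve the problem on balls by the $H^{-1}$ method of \cite{Bre71} and take a monotone limit; here all the comparison properties come from Lemma \ref{contraction}.

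We use the following result \cite[Th\'eor\`eme 3.6]{Bre73}. \emph{Let $X$ be a Hilbert space, let $I:X\to[0,+\infty]$ be convex and lower semicontinuous, and let $I(y_0)<+\infty$. Then there is a locally absolutely continuous curve $y:[0,+\infty)\to X$ such that $y(0)=y_0$, $-y'(t)\in\partial I(y(t))$ for a.e.\ $t$, and $I(y(t))+\int_0^t\|y'\|_X^2\,d\tau=I(y_0)$ for all $t$.}

\begin{proof}[Proof of Proposition \ref{wp} (existence and continuity)]
\emph{Solutions on balls.} For an integer $j\ge1$, let $\phi_j:\R\to\R$ be the continuous function that equals $\phi$ on $[0,j]$ and has slope $1$ elsewhere, and let $\Phi_j(s):=\int_0^s\phi_j(k)\,dk$. Let $X:=H^{-1}(B_j)$, normed by $\|\Delta g\|_X^2=\E(g)$ for $g\in H_0^1(B_j)$, so that $(-\Delta g,\eta)_X=\int_{B_j}g\,\eta\,dV$ for $\eta\in L^2(B_j)$. Set $I(y):=\int_{B_j}\Phi_j(y)\,dV$ if $y\in L^2(B_j)$, and $I(y):=+\infty$ otherwise. This functional is convex. It is lower semicontinuous on $X$, because $\Phi_j$ grows quadratically and so the sublevel sets of $I$ are weakly compact in $L^2(B_j)$. If $-\Delta g\in\partial I(y)$, differentiating $I$ in the directions $\eta\in L^2(B_j)$ shows that $g=\phi_j(y)$.

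The quoted theorem, with $y_0=u_{0,j}:=(u_0\wedge j)\,\chi_{B_j}$, thus provides a curve $u_j$ such that $v_j:=\phi_j(u_j)$ lies in $H_0^1(B_j)$ for a.e.\ $t$ and
\begin{equation}\label{local}
u_j'=\Delta v_j\,,\qquad\int_0^{+\infty}\E(v_j)\,dt\le\int_{\M}\Phi(u_0)\,dV\,.
\end{equation}
Being continuous in $X$ and bounded in $L^2(B_j)$, the curve $u_j$ is weakly continuous in $L^2(B_j)$. It satisfies \eqref{weak} for all $0\le s\le t$ and all $\zeta\in H_0^1(B_j)$.

We apply Lemma \ref{contraction} in $B_j$ to the pairs $(w,z)=(-u_j,-v_j)$ and $(w,z)=(u_j-k,v_j-\phi_j(k))$, with $k\ge0$. For all $t>0$, this gives $u_j(t)\ge0$ and
\begin{equation}\label{local-k}
\int_{B_j}(u_j(t)-k)^+\,dV\le\int_{B_j}(u_{0,j}-k)^+\,dV\,.
\end{equation}
In particular $\|u_j(t)\|_{L^1}\le\|u_0\|_{L^1}$ and $u_j\le j$, so that $v_j=\phi(u_j)$. Integrating \eqref{local-k} in $k$ we get $\|u_j(t)\|_{L^2}\le\|u_{0,j}\|_{L^2}$; by weak continuity, $u_j(t)\to u_{0,j}$ strongly in $L^2(B_j)$ as $t\to0^+$. A further application of the lemma in $B_j$, to $(u_j-u_{j+1},v_j-v_{j+1})$, shows that $u_j(t)\le u_{j+1}(t)$.

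\smallskip
\noindent\emph{The monotone limit.} Extend $u_j$ and $v_j$ by zero. For each $t$, the sequence $u_j(t)$ increases to a limit $u(t)$ in $L^1(\M)$, with $\|u(t)\|_{L^1}\le\|u_0\|_{L^1}$, and $v_j$ increases to $v=\phi(u)$. By Chebyshev's inequality, $v_j(t)\le\phi\big(2\|u_0\|_{L^1}/V(B_1)\big)$ on at least half of $B_1$. Hence, by \eqref{poin} and \eqref{local}, the sequence $v_j$ is bounded in $L^2\big((0,T);\hd(\M)\big)$ for every $T$, and so it converges weakly to $v$ in this space. Passing to the limit, we obtain \eqref{weak} for all $0\le s\le t$, first for $\zeta\in C_c^\infty(\M)$ and then for all $\zeta$ by approximation. Thus $u$ is a weak energy solution.

\smallskip
\noindent\emph{Continuity in time.} Since $\|u(h)\|_{L^1}\le\|u_0\|_{L^1}$ and $u\ge u_j$, we have
\[
\|u(h)-u_0\|_{L^1}\le2\int(u_0-u(h))^+\,dV\le2\,\|u_0-u_j(h)\|_{L^1}\,.
\]
Letting $h\to0^+$ and then $j\to\infty$, we see that $u(h)\to u_0$ in $L^1(\M)$. Finally, Lemma \ref{contraction} applied to $\pm\big(u(\cdot+h)-u,\,v(\cdot+h)-v\big)$ gives $\|u(t+h)-u(t)\|_{L^1}\le\|u(h)-u_0\|_{L^1}$ for all $t\ge0$, so $u\in C\big([0,+\infty);L^1(\M)\big)$.
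\end{proof}

\end{document}
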